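\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Vorb}{V^{orb(G)}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\arraystretch}{1.2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Counting the Light States of Two Lattice Orbifolds at $d=48$ and $d=72$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gem\"unden and Keller on holomorphic vertex operator algebras of central charge $48$ and $72$ with few states of low weight. Instead of computing characters, we show that the relevant twisted ground states are invariant under an automorphism of prime order, and then count oscillator states by hand.
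\end{abstract}

\maketitle

\section{Introduction}
An even unimodular lattice of rank $d=24k$ has minimum at most $2k+2$, and it is called extremal when equality holds \cite{CS99}. The corresponding condition on a holomorphic vertex operator algebra (VOA) of central charge $24k$ is that every state of weight at most $k$ be a Virasoro descendant of the vacuum \cite{Hoh08,Wit07}. The moonshine module \cite{FLM88} satisfies it for $k=1$. To see how closely it can be approached for $k=2,3$, Gem\"unden and Keller surveyed cyclic orbifolds of the VOAs of extremal lattices. Following them, we say \emph{tame} for simple, rational, $C_2$-cofinite, self-contragredient and of CFT-type. Their main result is this.

\begin{thm}[\cite{GK19}]\label{thmmain}
There are tame holomorphic VOAs $V$ and $W$, of central charges $48$ and $72$ respectively, such that
\[
\dim V_{(1)}=0\ ,\qquad \dim V_{(2)}=48\ ,
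\]
\[
\dim W_{(1)}=0\ ,\qquad \dim W_{(2)}=36\ ,\qquad \dim W_{(3)}=408\ .
\]
\end{thm}

In \cite{GK19} these numbers are read off from the characters of the orbifolds, which are found by computer. The untwisted traces are expressed through eta quotients and theta series of fixed-point lattices, and their images under the modular group are computed and summed. The sequel \cite{GK21} treats non-Abelian groups, and constructs the action of centralizers on twisted modules explicitly.

We use two of the orbifolds in \cite{GK19}, of orders $69$ and $182$, and obtain the dimensions as
\[
48=26+22\cdot 1\ ,\qquad 408=72+6\cdot 28+12\cdot 8+72\cdot 1\ .
\]
In each sum the first term counts untwisted states. Every other term is a number of twisted sectors times the number of invariants in a small piece of a Fock space. Counting in twisted Fock spaces is a standard technique going back to \cite{FLM88}. The obstacle to using it here is that the orbifold group acts on each twisted ground state by a character, which the oscillators do not determine and on which the count depends. Lemma~\ref{lem:ground} finds this character by comparing leading coefficients. As in \cite{EMS20,GK19}, it passes from untwisted to twisted traces by a modular transformation, but it needs neither the multiplier system of the eta function nor any theta series.

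We quote the cyclic orbifold theorem, the construction of twisted modules, and published facts about the lattices $P_{48p}$ and $\Gamma_{72}$. The last include the minimum of $\Gamma_{72}$, which was verified by computer in \cite{Neb12} and on which \cite{GK19} also relies. Everything else is done by hand, and no result of \cite{GK19,GK21} is used.

\section{Cyclic Orbifolds}
Write $e(r)=e^{2\pi i r}$ and $q=e(\tau)$. Let $V$ be a tame holomorphic VOA whose central charge $d$ is divisible by $24$, and let $G=\langle g\rangle\leq\Aut(V)$ have order $n$. For each $h\in G$ there is a unique irreducible $h$-twisted module $V(h)$ \cite{DLM00}, whose lowest weight we call $\rho_h$. It carries a representation $\phi_h$ of $G$, unique up to a character, with
\begin{equation}\label{eq:phi}
\phi_h(k)Y(v,z)\phi_h(k)^{-1}=Y(kv,z)\qquad (k\in G,\ v\in V)\ .
\end{equation}
We take $\phi_1$ to be the given action on $V$, and put
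\[
T(h,k;\tau)=\tr_{V(h)}\phi_h(k)\,q^{L_0-d/24}\ .
\]

\begin{thm}[{\cite[Sections 3 and 5]{EMS20}, \cite{Mol16}}]\label{thm:orb}
Suppose that $n\rho_g\in\Z$ and that $\rho_h>0$ for all $h\neq1$. Then the $\phi_h$ can be chosen so that the following hold.
\begin{enumerate}
\item $\phi_h(h)=e(L_0)$ on $V(h)$.
\item $T(h,k;A\tau)=T(h^ak^s,h^bk^t;\tau)$ for all $A=\left(\begin{smallmatrix}a&b\\ s&t\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$.
\item $\Vorb=\bigoplus_{h\in G}V(h)^G$ is a tame holomorphic VOA of central charge $d$ extending $V^G$.
\end{enumerate}
\end{thm}

The choice in question is the one for which the $e(j/n)$-eigenspaces of $\phi_{g^i}(g)$ have fusion group $\Z_n\times\Z_n$ and weights $ij/n$ modulo $1$. Statement (2) is then the formula for the $S$- and $T$-matrices in \cite[Theorem 3.4]{EMS20}. We always use this choice.

\section{Lattice VOAs and their Twisted Modules}
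\subsection{Lifts of lattice automorphisms}
Let $L$ be a positive definite even unimodular lattice of rank $d$, with $24\mid d$, and let $\hh=L\otimes\C$. The lattice VOA
\[
V=V_L=\Sym\Big(\bigoplus_{r\geq1}\hh(-r)\Big)\otimes\C_\epsilon[L]
\]
is tame and holomorphic of central charge $d$, and the basis vector $\mathfrak e_\alpha$ of $\C_\epsilon[L]$ has weight $\langle\alpha,\alpha\rangle/2$. Every $\nu\in\Aut(L)$ has a lift to $\Aut(V)$ which acts by $\nu$ on each $\hh(-r)$ and sends $\mathfrak e_\alpha$ to $\pm\mathfrak e_{\nu\alpha}$. These lifts form an extension of $\Aut(L)$ by $\Hom(L,\{\pm1\})$ \cite{FLM88}. We let a lift act on $L$ through $\nu$, and call it \emph{fixed-point free} if $L^\nu=0$. It is \emph{standard} if it fixes $\mathfrak e_\alpha$ for all $\alpha\in L^\nu$. Fixed-point free lifts and lifts of odd order are clearly standard.

\begin{lem}\label{lem:lift}
If $\det(1-\nu)$ is odd, then every lift $g$ of $\nu$ has the same order $n$ as $\nu$.
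\end{lem}
\begin{proof}
The element $g^n\in\Hom(L,\{\pm1\})$ commutes with $g$, so it is trivial on $(1-\nu)L$. This sublattice has odd index, so $g^n=1$.
\end{proof}

If $k$ is fixed-point free, only $\mathfrak e_0$ contributes to its trace on $V$. Hence
\begin{equation}\label{eq:trace}
T(1,k;\tau)=q^{-d/24}\prod_{r\geq1}\det\nolimits_{\hh}(1-kq^r)^{-1}\ .
\end{equation}

\subsection{Twisted modules}
Let $h$ be a standard lift. For rational $r>0$ let $E_r\subseteq\hh$ be the eigenspace of $h$ with eigenvalue $e(r)$, and define the twisted Fock space
\[
S_h=\Sym\Big(\bigoplus_{r>0}E_r(-r)\Big)\ .
\]
We write $S_h[\ell]$ for its part of degree $\ell$, where $E_r(-r)$ has degree $r$. Put $M=L^h$ and $N=L\cap M^\perp$. A prime denotes the dual lattice.

\begin{thm}[\cite{Lep85,DL96,BK04}]\label{thm:twisted}
We have $V(h)=S_h\otimes\C[M']\otimes U_h$, where $\dim U_h=[N:(1-h)L]^{1/2}$. For $\alpha\in E_r$ the twisted mode $\alpha(-r)$ acts by multiplication on $S_h$. The subspace $S_h[\ell]\otimes\mathfrak e_\lambda\otimes U_h$ has weight $\rho_h+\ell+\langle\lambda,\lambda\rangle/2$, and
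\[
\rho_h=\frac14\sum_{0<r<1}r(1-r)\dim E_r\ .
\]
\end{thm}

We put the two constants in a convenient form. Since $L$ is unimodular, its orthogonal projection to the span of $N$ is $N'$, and $\det N=\det M$. Thus $(1-h)L=(1-h)N'$ and
\begin{equation}\label{eq:defect}
(\dim U_h)^2=\det(1-h|_N)/\det M\ ,
\end{equation}
with $\det M=1$ if $M=0$. Next, M\"obius inversion of $\sum_{j=1}^{t}\frac jt(1-\frac jt)=\frac16(t-\frac1t)$ shows that for squarefree $m$ the average of $\frac jm(1-\frac jm)$ over the $j\in\{1,\dots,m\}$ prime to $m$ is $\frac16(1-\frac{\mu(m)}m)$. The primitive $m$-th roots of unity all have the same multiplicity as eigenvalues of $h$. So if $h$ has squarefree order, and $d_m$ of its $d$ eigenvalues on $\hh$ have order $m$, then
\begin{equation}\label{eq:rho}
\rho_h=\frac d{24}-\frac1{24}\sum_m\frac{\mu(m)}{m}\,d_m\ .
\end{equation}
Such evaluations are well known; compare \cite{CL24}.

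\subsection{The action on the ground state}
Let $G$ be a cyclic group of standard lifts which acts faithfully on $L$ and satisfies the hypotheses of Theorem~\ref{thm:orb}.

\begin{lem}\label{lem:ground}
Let $G=\langle h\rangle\times\langle x\rangle$, where $x$ is fixed-point free of prime order $p$, and suppose that $\dim U_h=1$. If $p=2$, suppose also that $h$ is fixed-point free. Then $\phi_h(x)$ fixes the ground state of $V(h)$.
\end{lem}
\begin{proof}
The lowest weight space of $V(h)$ is a line, on which $\phi_h(x)$ acts by a scalar $\chi\neq0$. The order $m$ of $h$ is prime to $p$, so there is an integer $s$ with $s\equiv1 \pmod m$ and $s\equiv0\pmod p$. Put $A=\left(\begin{smallmatrix}1&-1\\ s&1-s\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$. By Theorem~\ref{thm:orb}(2), for every $j$,
\begin{equation}\label{eq:lead}
T(1,hx^j;A\tau)=T(h,x^j;\tau)=\chi^j\,q^{\rho_h-d/24}+\text{higher powers of }q\ .
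\end{equation}

If $p$ is odd, then $hx$ and $hx^2$ both generate $G$. They are fixed-point free, because $x$ is a power of each. Their eigenvalues are Galois conjugate, so their characteristic polynomials, being rational, agree. Now \eqref{eq:trace} gives $T(1,hx;\tau)=T(1,hx^2;\tau)$, and \eqref{eq:lead} gives $\chi=\chi^2$. Hence $\chi=1$.

If $p=2$, then $x=-1$ on $\hh$, and $h$, $hx$, $h^2$ are all fixed-point free. From \eqref{eq:trace} and the identity $\det(1-hz)\det(1+hz)=\det(1-h^2z^2)$ we get
\[
T(1,h;\tau)\,T(1,hx;\tau)=T(1,h^2;2\tau)\ .
\]
Replace $\tau$ by $A\tau$. We have $2(A\tau)=B(2\tau)$ with $B=\left(\begin{smallmatrix}1&-2\\ s/2&1-s\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, so Theorem~\ref{thm:orb}(2) yields
\[
T(h,1;\tau)\,T(h,x;\tau)=T(h,1;2\tau)\ .
\]
The leading coefficient is $\chi$ on the left and $1$ on the right.
\end{proof}

\begin{cor}\label{cor:count}
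In the situation of Lemma~\ref{lem:ground}, let $w$ be an integer such that $w-\rho_h<\langle\lambda,\lambda\rangle/2$ for all non-zero $\lambda\in M'$. Then
\[
\dim V(h)^G_{(w)}=\dim S_h[w-\rho_h]^{\langle x\rangle}\ ,
\]
where $x$ acts on $S_h$ through its action on $\hh$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:twisted}, $V(h)_{(w)}$ is obtained by applying $S_h[w-\rho_h]$ to the ground state. On this space $\phi_h(h)$ is trivial by Theorem~\ref{thm:orb}(1), and $\phi_h(x)$ acts as stated by \eqref{eq:phi} and Lemma~\ref{lem:ground}.
\end{proof}

\section{Orbifolds of extremal lattices}
We now prove Theorem~\ref{thmmain}. Below, $\Phi_m$ is the $m$-th cyclotomic polynomial. Recall that $\Phi_m(1)=m$ if $m$ is prime, and $\Phi_m(1)=1$ if $m$ has two distinct prime factors. Both lattices have minimum at least $6$, so that
\begin{equation}\label{eq:untw}
V_{(1)}=\hh(-1)\ ,\qquad V_{(2)}=\hh(-2)\oplus\Sym^2\hh(-1)\ .
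\end{equation}

\subsection{An orbifold of order $69$ for the lattice $P_{48p}$}
The even unimodular lattice $L=P_{48p}$ has rank $48$ and minimum $6$, and $\Aut(L)$ contains $\mathrm{SL}_2(23)\times S_3$ \cite[Section 3]{Neb13}. Choose commuting elements $a$ and $b$ of orders $23$ and $3$. By \cite[Theorem 4.4]{Neb13}, the lattice $M=L^a$ has rank $4$ and is isometric to $\sqrt{23}\,M'$. Thus
\begin{equation}\label{eq:M}
\det M=23^2\ ,\qquad \min M'\geq 6/23\ .
\end{equation}

\begin{lem}
The characteristic polynomial of $ab$ is $\Phi_{69}\Phi_3^2$.
\end{lem}
\begin{proof}
It suffices to show that $L^b=0$. The eigenvalues of $ab$ on $M^\perp$ have order $23$ or $69$. As $\dim M^\perp=44=\varphi(69)$, the element $b$ is either trivial or fixed-point free on $M^\perp$. So if $L^b\neq0$, one of $L^b$ and $L\cap(L^b)^\perp$ is a non-zero sublattice $K\subseteq M$, of rank $r\leq4$. Its dual $K'$ is the image of $L$ under the projection $\frac13(1+b+b^2)$ or $\frac13(2-b-b^2)$. Hence $3K'\subseteq K$ and $\det K\leq3^r$. Hermite's inequality gives
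\[
\min K\leq(4/3)^{(r-1)/2}(\det K)^{1/r}\leq3\,(4/3)^{3/2}<6\ ,
\]
a contradiction.
\end{proof}

Let $g$ be a lift of $ab$ and $G=\langle g\rangle$. Since $\det(1-ab)=9$, the group $G$ has order $69$ by Lemma~\ref{lem:lift}, and so it consists of standard lifts. Formula \eqref{eq:rho} gives the following weights.
\begin{center}
\begin{tabular}{cccc}
\toprule
order of $h$ & number of such $h$ & characteristic polynomial & $\rho_h$\\
\midrule
$3$ & $2$ & $\Phi_3^{24}$ & $2+2/3$\\
$23$ & $22$ & $\Phi_{23}^2\Phi_1^4$ & $2-2/23$\\
$69$ & $44$ & $\Phi_{69}\Phi_3^2$ & $2+2/69$\\
\bottomrule
\end{tabular}
\end{center}
Thus Theorem~\ref{thm:orb} applies. No twisted sector contributes in weight $1$, and only those of order $23$ can contribute in weight $2$.

\emph{The untwisted sector.} As a $G$-module, $\hh$ contains each of the $44$ faithful characters once and each of the two characters of order $3$ twice. So $\hh^G=0$. The invariants in $\Sym^2\hh$ come from pairing a character with its inverse, and there are $22+2\cdot2=26$ of them. By \eqref{eq:untw}, $V^G_{(1)}=0$ and $\dim V^G_{(2)}=26$.

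\emph{The twisted sectors.} Let $h$ have order $23$, and let $x\in G$ have order $3$. Then $\dim U_h=1$ by \eqref{eq:defect} and \eqref{eq:M}. Non-zero vectors of $M'$ have $\langle\lambda,\lambda\rangle/2\geq3/23>2-\rho_h$. By Corollary~\ref{cor:count} we must count the $x$-invariants in
\[
S_h[2/23]\cong E_{2/23}\oplus\Sym^2E_{1/23}\ .
\]
Both $E_{1/23}$ and $E_{2/23}$ are planes on which $x$ has eigenvalues $e(1/3)$ and $e(-1/3)$, so there is exactly one invariant.

Altogether $\Vorb_{(1)}=0$ and $\dim\Vorb_{(2)}=26+22\cdot1=48$, which is the first half of Theorem~\ref{thmmain}.

\subsection{An orbifold of order $182$ for the lattice $\Gamma_{72}$}
Nebe's even unimodular lattice $L=\Gamma_{72}$ has rank $72$ and minimum $8$, and $\Aut(L)$ contains $\mathrm{PSL}_2(7)\times\mathrm{SL}_2(25)$ \cite[Section 2]{Neb12}. Choose commuting elements $a$ and $b$ of orders $7$ and $13$. Neither has a non-zero fixed vector \cite[Section 3.1]{Neb16}. All eigenvalues of $-ab$ therefore have order $182$, and since $\varphi(182)=72$, its characteristic polynomial is $\Phi_{182}$.

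Let $g$ be a lift of $-ab$. By Lemma~\ref{lem:lift}, $G=\langle g\rangle$ has order $182$. The $G$-module $\hh$ is the sum of the $72$ faithful characters, each occurring once. An element $h$ of order $m>1$ is fixed-point free, hence standard, and by \eqref{eq:rho}
\[
\rho_h=3-\frac{3\mu(m)}m\ .
\]
In particular $182\rho_g\in\Z$ and $\rho_h>2$ for all $h\neq1$. Thus Theorem~\ref{thm:orb} applies, and no twisted sector contributes in weight $1$ or $2$. Only those with $\mu(m)=1$, that is $m=14,26,91$, can contribute in weight $3$.

\emph{The untwisted sector.} Since $\min L=8$, we have, in addition to \eqref{eq:untw},
\[
V_{(3)}=\hh(-3)\oplus\big(\hh(-2)\otimes\hh(-1)\big)\oplus\Sym^3\hh(-1)\ .
\]
As $g^{91}=-1$ on $\hh$, there are no invariants in $\hh$ or $\Sym^3\hh$. Pairing each faithful character with its inverse gives $36$ invariants in $\Sym^2\hh$ and $72$ in $\hh\otimes\hh$. So $V^G$ has dimensions $0$, $36$, $72$ in weights $1$, $2$, $3$.

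\emph{The twisted sectors.} Let $h$ have order $m\in\{14,26,91\}$, and let $x\in G$ have the prime order $p=182/m$. Then $\dim U_h=1$ by \eqref{eq:defect}, because $\Phi_m(1)=1$. By Corollary~\ref{cor:count} we must count the $x$-invariants in
\[
S_h[3/m]\cong E_{3/m}\oplus\big(E_{2/m}\otimes E_{1/m}\big)\oplus\Sym^3E_{1/m}\ .
\]
The space $E_{j/m}$ is zero unless $j$ is prime to $m$, in which case it is the sum of the $p-1$ non-trivial characters of $\langle x\rangle$. In particular the first summand has no invariants.

For $m=91$ the three summands are lines on which $x$ acts by $-1$, $1$, $-1$, so there is one invariant.

For $m=14$ or $26$ the middle summand is zero. The trace of a non-trivial element of $\langle x\rangle$ on $\Sym^3E_{1/m}$ is the coefficient of $z^3$ in $1/\Phi_p(z)=(1-z)/(1-z^p)$, which vanishes because $p>3$. The number of invariants is therefore
\[
\frac1p\dim\Sym^3E_{1/m}=\frac1p\binom{p+1}3=\frac{p^2-1}6\ .
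\]
We collect the contributions to weight $3$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$m$ & $p$ & number of sectors & states per sector & total\\
\midrule
$1$ & & $1$ & $72$ & $72$\\
$14$ & $13$ & $6$ & $28$ & $168$\\
$26$ & $7$ & $12$ & $8$ & $96$\\
$91$ & $2$ & $72$ & $1$ & $72$\\
\bottomrule
\end{tabular}
\end{center}
Hence $\Vorb$ has dimensions $0$, $36$ and $72+168+96+72=408$ in weights $1$, $2$ and $3$. This completes the proof of Theorem~\ref{thmmain}.\qed

\end{document}
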